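\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cp}{\mathbin{\square}}

\title{On the Size of Matchings That Extend to\\
Hamiltonian Cycles in a Boolean Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A pairing in the Boolean cube $E^n$ is a set of disjoint pairs of
vertices, not necessarily adjacent. It is proved that the smallest
pairing that covers equally many even and odd vertices, but does not
extend to a Hamiltonian cycle, has
\[
\bigl(3/2^{2/3}+o(1)\bigr)^n
\]
pairs. The earlier bounds were of orders $n^2$ and $2^n/\sqrt n$.
In particular, for large $n$ the Ruskey--Savage conjecture holds for
all matchings with at most $1.889^n$ edges. It is also proved that, for
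large $n$, the cube remains Hamiltonian after the deletion of any
$k\leq n-2$ vertices of each parity, as conjectured by Locke.
\end{abstract}

\section*{Introduction}

The Boolean cube $E^n$ is the graph on $\{0,1\}^n$ in which two vectors
are adjacent when they differ in one coordinate. A \emph{pairing} in a
graph $G$ is a set of disjoint two-element sets of vertices. A pairing
$P$ \emph{extends to a Hamiltonian cycle} of $G$ if the vertices of $G$
can be ordered cyclically so that every pair of $P$ is consecutive and
every other consecutive pair is an edge of $G$. For $G=E^n$ this is
possible only if $P$ is \emph{balanced}, i.e., covers as many vertices
of even weight as of odd weight. Every matching in $E^n$ is a balanced
pairing.

F.~Ruskey and C.~Savage \cite{RS} asked in 1993 whether every matching
in $E^n$ extends to a Hamiltonian cycle. The question is open; see
\cite{FH,LW}. The answer is affirmative for perfect matchings, and even
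for pairings that cover all vertices \cite{Fink}, and for matchings in
at most five directions \cite{FH}. Every matching lies in a 2-factor
\cite{Fink2} and in a cycle through at least two thirds of the vertices
\cite{FM}.

Much less is known when only the size of the matching is restricted.
Denote by $s_n$ the least number of pairs in a balanced pairing that
does not extend to a Hamiltonian cycle of $E^n$. Matchings with at most
$2n-3$ edges were treated in \cite{Dv}. The best bounds known to us are
those of T.~Dvo\v{r}\'ak and J.~Fink \cite{DF}:
\[
\frac{n^2}{16}+\frac n4<s_n=O\!\left(\frac{2^n}{\sqrt n}\right).
\]
They leave open whether $s_n$ grows polynomially or exponentially.

In this paper we determine the rate of growth of $s_n$. As
$n\to\infty$,
\begin{equation}
s_n=(\lambda+o(1))^n,
\qquad
\lambda=\frac{3}{2^{2/3}}=1.8898\ldots
\label{main}
\end{equation}
Consequently, for large $n$ every matching in $E^n$ with at most
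$1.889^n$ edges extends to a Hamiltonian cycle. We do not prove the
Ruskey--Savage conjecture in full. By \eqref{main}, an argument that
reaches a base greater than $\lambda$ has to use the fact that the
prescribed pairs are edges.

One step of the proof is related to an idea of A.\,L.~Perezhogin and V.\,N.~Potapov
\cite{PP}. They first extend a matching to a system of paths, and then
use a spare direction of the cube to join the pieces, by exchanges on
4-cycles chosen along a spanning forest. We set aside seven directions
and find a product subgraph that contains almost all vertices and can
join any system of paths ending in it. The last step of this joining is
a theorem from \cite{AAAHST}. It remains to cover the other vertices by
paths that contain the pairing. We do this with two bipartite
matchings, using a version of Harper's inequality that tolerates the
loss of a small fraction of the edges at each vertex. To exclude cycles
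we divide the vertices into random levels and match consecutive levels,
which is a known device; see, for example, \cite{MMPS}.

The same proof allows deleted vertices. S.\,C.~Locke \cite{Locke}
conjectured that $E^n$ remains Hamiltonian after the deletion of any
$k\leq n-2$ vertices of each parity. R.~Stong \cite{LS} proved this for
$n\geq2k+3\log_2k+4$, and we know of no earlier proof for the whole
range of $k$. In the last section we prove the conjecture for all
sufficiently large $n$.

\section{Preliminaries}

We write $V$ for the vertex set of $E^n$, and $V_0$ and $V_1$ for the
sets of vertices of even and odd weight. For $A,B\subset V$, let $N(A)$
be the set of vertices that have a neighbor in $A$, and let $e(A,B)$ be
the number of adjacent ordered pairs in $A\times B$. The number of
components of a graph $G$ is $c(G)$, and $G\cp G'$ is the Cartesian
product.

Logarithms are binary. We write $H$ for the entropy of a random
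variable and put $h(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$,
so that $\lambda=2^{h(1/3)}$. For fixed $0<\alpha<1/2$, the number of
vertices of weight at most $\alpha n$ is $2^{(h(\alpha)+o(1))n}$.

L.\,H.~Harper \cite{Harper} proved that, among the subsets $A$ of $V$
of a given size, the minimum of $|A\cup N(A)|$ is attained on a set
consisting of all vertices of weight less than some $r$ and some
vertices of weight $r$. The edge-isoperimetric inequality (see
\cite{Bol}) gives, for every $S\subset V$,
\begin{equation}
e(S,V\setminus S)\geq\min\{|S|,|V\setminus S|\}.
\label{edge}
\end{equation}

Let $Z\subset V_p$ and $|Z|\leq\frac34\,2^{n-1}$. Exactly
$n(|N(Z)|-|Z|)$ edges leave the set $Z\cup N(Z)$. Its complement
contains $V_p\setminus Z$, and so has at least $|Z|/3$ vertices. Hence
\eqref{edge} implies
\begin{equation}
|N(Z)|-|Z|\geq\frac{|Z|}{3n}.
\label{weak}
\end{equation}

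S.~Win \cite{Win} proved that a connected graph $G$ has a spanning tree
of maximum degree at most $d$, where $d\geq2$, provided that
\[
c(G-S)\leq(d-2)|S|+2
\qquad\text{for all }S\subset V(G).
\]

The following extension of Fink's theorem was proved by A.~Alahmadi,
R.\,E.\,L.~Aldred, A.~Alkenani, R.~Hijazi, P.~Sol\'e and C.~Thomassen
\cite{AAAHST}. If $R$ is a path and $d\geq5$, then every pairing that
covers all vertices of $R\cp E^d$ extends to a Hamiltonian cycle of
$R\cp E^d$.

We also need three facts from probability; see \cite{AS,BLM}. If $Z$ is
a function of $k$ independent random variables, and $Z_j$ is a function
of all of them except the $j$th, then, by the Efron--Stein inequality,
\begin{equation}
\Var Z\leq\sum_{j=1}^k\E(Z-Z_j)^2.
\label{ES}
\end{equation}
By Hoeffding's inequality, a sum of at most $n$ independent variables
with values in $[0,a]$ differs from its mean by more than $\xi$ with
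probability at most $2\exp(-2\xi^2/(na^2))$. Finally, suppose that each
of finitely many events has probability at most $p$ and is independent
of the family of all but at most $d$ of the others. The local lemma
states that, if $ep(d+1)\leq1$, then with positive probability none of
the events occurs.

\section{Neighborhoods of Small Sets in $E^n$}

The aim of this section is Lemma~\ref{weights}. It says that a set of
size exponentially smaller than $\lambda^n$ expands by a factor greater
than $2$, and that no single edge is important for this. We obtain it
by applying Harper's theorem in random subcubes of bounded dimension.

\begin{claim}\label{harper}
Let $0<\theta'<h(1/3)$. There is $\eta\in(0,1)$ such that, for all
sufficiently large $k$, every set $A$ of vertices of one parity in
$E^k$ with $|A|\leq2^{\theta'k}$ satisfies
\[
|N(A)|\geq(2+2\eta)|A|.
\]
\end{claim}

\begin{proof}
Choose $\alpha<1/3$ with $h(\alpha)>\theta'$, and $\eta\in(0,1)$ with
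$2+2\eta<(1-\alpha)/\alpha$. Put $m=k-1$. Deleting the last coordinate
maps each parity class of $E^k$ bijectively onto the vertex set of
$E^m$. If $A$ goes to $A'$, then $N(A)$ goes to $A'\cup N(A')$.

By Harper's theorem we may assume that $A'$ consists of vertices of the
least possible weights. For large $k$ these weights are at most
$\alpha m$. A vertex of weight $j$ has $m-j$ neighbors of weight $j+1$,
and each of those has $j+1$ neighbors of weight $j$. Summing over $j$,
we get
\[
|N(A')|\geq\frac{(1-\alpha)m}{\alpha m+1}\,|A'|,
\]
and the fraction exceeds $2+2\eta$ for large $k$.
\end{proof}

Let $K=(i_1,\ldots,i_k)$ be a sequence of directions. For
$v\in A\subset V$, denote by $A[v,K]$ the set of vertices of $A$ that
agree with $v$ in all coordinates not occurring in $K$.

\begin{claim}\label{fibers}
Let $\gamma>0$, and let $A\subset V$ satisfy
$1\leq|A|\leq2^{\theta n}$. Choose $v\in A$ and
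$i_1,\ldots,i_k\in\{1,\ldots,n\}$ uniformly and independently. Then
\[
\Pr\bigl(|A[v,K]|>2^{(\theta+2\gamma)k}\bigr)
\leq
2^{-\gamma k}+\frac{3}{\gamma^2k}.
\]
\end{claim}

\begin{proof}
Put
\[
f(v,K)=\log|A[v,K]|,
\qquad
g(v)=\E_Kf(v,K),
\]
and let $A'=\{v\in A:g(v)>(\theta+\gamma)k\}$. We first show that
\begin{equation}
|A'|\leq2^{-\gamma k}|A|.
\label{few}
\end{equation}
Suppose that $A'$ is nonempty, and let $u$ be uniform in $A'$. For
fixed $K$, the number $\E_u\log|A'[u,K]|$ is the conditional entropy of
the coordinates of $u$ in $K$, given the others. By the chain rule, and
since conditioning does not increase entropy, it is at most
\[
\sum_{j=1}^k H(u_{i_j}\mid u_1,\ldots,u_{i_j-1}).
\]
The mean of this sum over $K$ is $kH(u)/n\leq\theta k$. Also, for fixed
$K$, Jensen's inequality gives
\[
\E_u\log\frac{|A[u,K]|}{|A'[u,K]|}
\leq
\log\E_u\frac{|A[u,K]|}{|A'[u,K]|}
\leq
\log\frac{|A|}{|A'|}.
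\]
Thus $(\theta+\gamma)k<\E_ug(u)\leq\theta k+\log(|A|/|A'|)$, which
proves \eqref{few}.

Let $K_j$ be the sequence $K$ without its $j$th term. For fixed $K$ and
$j$, the sets $A[v,K]$ partition $A$, and each of them splits into at
most two sets $A[v,K_j]$. If these have relative sizes $x$ and $1-x$,
then the mean of $(f(v,K)-f(v,K_j))^2$ over the set equals
\[
x\log^2x+(1-x)\log^2(1-x)\leq3.
\]
Applying \eqref{ES} for each $v$ and averaging over $v$, we obtain
$\E(f(v,K)-g(v))^2\leq3k$. Hence $f(v,K)>g(v)+\gamma k$ with
probability at most $3/(\gamma^2k)$. Together with \eqref{few}, this
proves the claim.
\end{proof}

\begin{lemma}\label{weights}
Let $1<\nu<\lambda$. There are $\eta\in(0,1)$ and $C\geq1$ such that
the following holds for all sufficiently large $n$. For every
$W\subset V$ with $|W|\leq\nu^n$ there are numbers
$\omega(v,w)\in[0,C/n]$, equal to zero unless $v\in W$ and $w$ is
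adjacent to $v$, such that
\begin{equation}
\sum_w\omega(v,w)=1\quad(v\in W),
\qquad
\sum_v\omega(v,w)\leq\frac1{2+\eta}\quad(w\in V).
\label{omega}
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=\log\nu$, and choose $\gamma>0$ with
$\theta'=\theta+2\gamma<h(1/3)$. Take $\eta$ from Claim~\ref{harper},
and put $\beta=\eta/(2+2\eta)$. Fix $k$ so large that
Claim~\ref{harper} applies and the bound in Claim~\ref{fibers} is at
most $\beta/2$. Put $C=2k$, and let $n\geq2k^2/\beta$.

We show that, for all $A\subset W$ and $B\subset V$,
\begin{equation}
\frac{|B|}{2+\eta}+\frac Cn\,e(A,V\setminus B)\geq|A|.
\label{cut}
\end{equation}
The inequality splits into two according to parity, so we may assume
that $\varnothing\neq A\subset V_p$. Choose $K$ at random as in
Claim~\ref{fibers}. If $K$ has a repeated term, put $A_K=\varnothing$;
this has probability at most $k^2/n\leq\beta/2$. Otherwise let $A_K$
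consist of those $v\in A$ for which $|A[v,K]|\leq2^{\theta'k}$ and all
neighbors of $v$ in the directions of $K$ lie in $B$. Then
\[
\E|A_K|\geq(1-\beta)|A|-\frac kn\,e(A,V\setminus B).
\]
Claim~\ref{harper}, applied in each subcube spanned by the directions
of $K$, gives $|B|\geq(2+2\eta)|A_K|$. Since
$(2+2\eta)(1-\beta)=2+\eta$, inequality \eqref{cut} follows.

Now consider a network on disjoint copies of $W$ and $V$. The source is
joined to each $v\in W$ by an arc of capacity $1$. Each $v\in W$ is
joined to each of its neighbors $w\in V$ by an arc of capacity $C/n$,
and each $w\in V$ is joined to the sink by an arc of capacity
$1/(2+\eta)$. By \eqref{cut}, every cut has capacity at least $|W|$.
A maximum flow therefore gives the required numbers.
\end{proof}

\section{Joining Paths in a Product Subgraph of $E^n$}

The next claim is a case of a theorem from \cite{BP}. We include its
proof, which is the exchange along a spanning tree used in Lemma~1 of
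\cite{PP}.

\begin{claim}\label{tree}
If $G$ has a spanning tree of maximum degree at most $4$, then
$G\cp E^2$ has a Hamiltonian cycle.
\end{claim}

\begin{proof}
Start with the 2-factor formed by the cycles $\{y\}\times E^2$. Color
the edges of the tree properly, using the four edges of $E^2$ as
colors. For each edge $yy'$ of the tree in turn, if its color is $ab$,
replace the edges
\[
(y,a)(y,b),\quad(y',a)(y',b)
\qquad\text{by}\qquad
(y,a)(y',a),\quad(y,b)(y',b).
\]
The two removed edges are still present, because the coloring is
proper. They lie on different cycles, because the tree has no cycle.
So each exchange joins two cycles, and at the end one cycle remains.
\end{proof}

\begin{lemma}\label{outer}
Let $n\geq9$ and $F\subset V$, where $1\leq|F|<2^{n-7}$. There is a
partition $V=X\cup Y$ such that
\begin{enumerate}
\item $F\subset X$ and $|X|\leq2^8n|F|$;
\item each of $X$ and $Y$ is a union of edges of the $n$th direction;
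\item every pairing that covers exactly $Y$ extends to a Hamiltonian
cycle of $E^n-X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E^n=E^m\cp E^7$, where $m=n-7$, and let $F'$ be the projection
of $F$ to $E^m$. Choose a set $S$ of vertices of $E^m-F'$ that
maximizes
\[
c(E^m-F'-S)-2|S|.
\]
The maximum is positive, as the choice $S=\varnothing$ shows. Since
$E^m$ is Hamiltonian, $c(E^m-F'-S)\leq|F'|+|S|$. Hence $|S|\leq|F'|$.

Let $G$ be a largest component of $E^m-F'-S$. Every other component has
at most $2^{m-1}$ vertices, and all edges leaving it end in $F'\cup S$.
By \eqref{edge}, these components have at most $m|F'\cup S|$ vertices
in total. So at most $2(m+1)|F'|\leq2n|F|$ vertices of $E^m$ lie
outside $G$. Put $Y=V(G\cp E^7)$ and $X=V\setminus Y$. The first two
properties hold.

The choice of $S$ implies that $c(G-S')\leq2|S'|+1$ for every
$S'\subset V(G)$. By Win's theorem, $G$ has a spanning tree of maximum
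degree at most $4$. By Claim~\ref{tree}, the graph $G\cp E^2$ has a
Hamiltonian path $R$. Then $R\cp E^5$ is a spanning subgraph of
$E^n-X$, and the third property follows from the theorem of
\cite{AAAHST} stated in Section~1.
\end{proof}

\section{Extending a Small Pairing to a Hamiltonian Cycle in $E^n$}

\begin{theorem}\label{ext}
For every $\mu$ with $1<\mu<\lambda$ there are $\delta\in(0,1)$ and
$n_0$ with the following property. Let $n\geq n_0$ and $D\subset V$,
let $P$ be a pairing in $E^n-D$, and let $T$ be the set of vertices
covered by $P$. Suppose that $|D|+|T|\leq\mu^n$, that every vertex
outside $D$ has at most $\delta n$ neighbors in $D$, and that
\begin{equation}
2|D\cap V_0|+|T\cap V_0|=2|D\cap V_1|+|T\cap V_1|.
\label{balance}
\end{equation}
Then $P$ extends to a Hamiltonian cycle of $E^n-D$.
\end{theorem}

\begin{proof}
Fix $\nu$ with $\mu<\nu<\lambda$, and take $\eta$ and $C$ from
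Lemma~\ref{weights}. Choose $0<\rho<1/10$ so that
\begin{equation}
(2+\eta)(1-3\rho)\geq2(1+3\rho),
\label{rho}
\end{equation}
and put $L=\lceil\rho^{-2}\rceil$ and $\delta=\rho/C$. Throughout the
proof $n$ is sufficiently large. If $D\cup T$ is empty, there is
nothing to prove. Otherwise apply Lemma~\ref{outer} to $F=D\cup T$. We
shall cover $V\setminus D$ by disjoint paths that contain $P$ and whose
set of ends is $Y$.

\medskip
\noindent
\textit{The weights.}
For $p\in\{0,1\}$, let $Z_p$ minimize $|N(Z)|-|Z|$ among the sets $Z$
with
\[
X\cap V_p\subset Z\subset V_p,
\qquad
|Z|\leq\tfrac34\,2^{n-1}.
\]
The minimum is at most $n|X|$. By \eqref{weak},
$|Z_p|\leq3n^2|X|\leq2^{10}n^3\mu^n$. Comparing $Z_p$ with
$Z_p\cup A$, we see that
\begin{equation}
|N(A)\setminus N(Z_p)|\geq|A|
\qquad\text{if }A\subset V_p\setminus Z_p
\text{ and }|A|\leq\tfrac23\,2^{n-1}.
\label{far}
\end{equation}
The set $W=Z_0\cup Z_1$ contains $X$ and has at most $\nu^n$ vertices.
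Fix numbers $\omega(v,w)$ for $W$ as in Lemma~\ref{weights}. By the
choice of $\delta$,
\begin{equation}
\sum_{w\notin D}\omega(v,w)\geq1-\rho
\qquad(v\in W\setminus D).
\label{loss}
\end{equation}

\medskip
\noindent
\textit{Ports and levels.}
Place two \emph{ports} at each vertex of $X\setminus(D\cup T)$, and one
port at each vertex of $T\cup Y$. The ports at vertices of $Y$ are
called \emph{outer}. A \emph{node} is either a vertex of
$X\setminus(D\cup T)$ or a pair of $P$. Thus each node has two ports,
and each port that is not outer belongs to one node. Two ports are
\emph{adjacent} if their vertices are adjacent in $E^n$. The sets $X$
and $Y$ each meet $V_0$ and $V_1$ equally. Hence, by \eqref{balance},
there are as many ports in $V_0$ as in $V_1$.

We make the following random choices, independently for different nodes
and outer ports.

Each node receives a uniform \emph{level} $\ell\in\{1,\ldots,L\}$. One
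of its ports, chosen uniformly, is its \emph{input}, and the other is
its \emph{output}. If $\ell<L$, the output has \emph{type} $\ell$. If
$\ell>1$, the input has type $-(\ell-1)$. The inputs of level $1$ and
the outputs of level $L$ have no type and are called \emph{loose}. If
$1<\ell<L$, then with probability $\rho$ the node and both its ports
are \emph{marked}.

Each outer port is regarded as an input. It receives a uniform type
from $\{\pm1,\ldots,\pm(L-1)\}$, and it is marked, independently of its
type, with probability $\rho$.

Let $\Pi_t$ be the set of ports of type $t$, and let $\Pi_t'$ be the
set of unmarked ports in $\Pi_t$. Let $I$ be the set of marked inputs,
and let $J$ consist of the marked outputs and the loose ports. Note
that $I\cap J=\varnothing$ and that all ports of $J$ lie in $X$. For a
set $\Pi$ of ports, $\omega(v,\Pi)$ denotes the sum, over all ports in
$\Pi$, of $\omega(v,w)$, where $w$ is the vertex of the port. The sum
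$\omega(\Pi,w)$ is defined in the same way.

We show that the choices can be made so that, for all
$v\in W\setminus D$, $w\in V$ and all types $t$,
\begin{align}
\omega(v,\Pi_t')&\geq\frac{1-3\rho}{2L},
&
\omega(\Pi_t,w)&\leq\frac{1+3\rho}{(2+\eta)L},
\label{types}\\
\omega(v,I)&\geq\frac{(1-3\rho)\rho}{2},
&
\omega(J,w)&\leq\frac{(1+3\rho)\rho}{2+\eta}.
\label{marks}
\end{align}
Every vertex outside $D$ carries a port. A given port lies in $\Pi_t'$
with probability at least $(1-\rho)/(2L)$, and in $I$ with probability
at least $(1-2/L)\rho/2$. At a given vertex, the expected number of
ports of $\Pi_t$ is at most $1/L$, and that of ports of $J$ is at most
$\rho+2/L$. So \eqref{omega} and \eqref{loss} give
\begin{align*}
\E\,\omega(v,\Pi_t')&\geq\frac{1-2\rho}{2L},
&
\E\,\omega(\Pi_t,w)&\leq\frac{1}{(2+\eta)L},\\
\E\,\omega(v,I)&\geq\frac{(1-2\rho)\rho}{2},
&
\E\,\omega(J,w)&\leq\frac{(1+2\rho)\rho}{2+\eta}.
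\end{align*}
Thus an inequality in \eqref{types} or \eqref{marks} can fail only if
its left side differs from its mean by more than $\xi=\rho/(2L)$.

Each left side is a sum of at most $n$ independent contributions of
nodes and outer ports, each lying in $[0,2C/n]$. By Hoeffding's
inequality, the probability of failure is at most
$2\exp(-\xi^2n/(2C^2))$. There are at most $4L$ inequalities for each
vertex, and a node or an outer port affects the inequalities of at most
$2n$ vertices. So each failure is independent of the family of all but
at most $8Ln^2$ others, and the local lemma applies. Fix choices that
satisfy \eqref{types} and \eqref{marks}.

Let $A$ be a set of ports of type $t$ that lie in $W$, and let $B$ be
the set of ports of $\Pi_{-t}'$ adjacent to a port of $A$. Summing
$\omega$ over $A\times B$ in two ways, we obtain from \eqref{types}
\[
\frac{1-3\rho}{2L}\,|A|\leq\frac{1+3\rho}{(2+\eta)L}\,|B|.
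\]
By \eqref{rho}, $|B|\geq|A|$. The same computation applies to
\eqref{marks}. We have proved the following.
\begin{enumerate}
\item[(a)] Every set $A$ of ports of type $t$ lying in $W$ has at least
$|A|$ adjacent ports in $\Pi_{-t}'$.
\item[(b)] Every set $A\subset J$ has at least $|A|$ adjacent ports in
$I$.
\end{enumerate}

\medskip
\noindent
\textit{The first matching.}
By (b) and Hall's theorem, there is an injection $\sigma\colon J\to I$
such that $\sigma(a)$ is adjacent to $a$ for each $a\in J$. Start at a
loose port $a$ and pass to $\sigma(a)$. If this port is outer, stop.
Otherwise it is the input of a marked node, and we continue in the same
way from the output of that node.

Since $\sigma$ is injective and marked nodes have no loose ports, no
port is visited twice, and walks from different loose ports are
disjoint. Hence each walk ends at an outer port. Let $M_1$ be the set
of the pairs $\{a,\sigma(a)\}$ used in these walks. It covers all loose
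ports, and all other ports that it covers are marked.

\medskip
\noindent
\textit{The second matching.}
Let $\Gamma$ be the graph on the ports not covered by $M_1$, in which
two adjacent ports are joined if their types are opposite or if one of
them is outer. This graph is bipartite. Its parts, lying in $V_0$ and
$V_1$, have the same size $q\leq2^{n-1}+|X|$. All its vertices have
types, and it contains every set $\Pi_t'$. We show that $\Gamma$ has a
perfect matching.

Suppose not. A minimal set $A$ that violates Hall's condition has
$|A|-1$ neighbors. The $q+1-|A|$ vertices of the other part that are
not neighbors of $A$ also violate Hall's condition. So we may choose a
violating set $A$, lying in some $V_p$, with
\[
|A|\leq\frac{q+1}{2}\leq\frac23\,2^{n-1}.
\]
Let $A_1$ be the set of ports of $A$ that lie in $Z_p$, and put
$A_2=A\setminus A_1$. Applying (a) to each type, we find at least
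$|A_1|$ neighbors of $A_1$ in $\Gamma$. They all lie in $N(Z_p)$.

The ports of $A_2$ are outer, and we identify them with their vertices.
By \eqref{far}, the set $N(A_2)\setminus N(Z_p)$ has at least $|A_2|$
vertices. None of them has a neighbor in $X$, since
$X\cap V_p\subset Z_p$. Every vertex of $X$ has a neighbor in $X$, and
so does every vertex of $Y$ whose port is covered by $M_1$. Therefore
the vertices of $N(A_2)\setminus N(Z_p)$ carry outer ports of $\Gamma$,
and these ports are neighbors of $A_2$ in $\Gamma$. In total $A$ has at
least $|A_1|+|A_2|$ neighbors, a contradiction. Let $M_2$ be a perfect
matching of $\Gamma$.

\medskip
\noindent
\textit{The Hamiltonian cycle.}
Form a multigraph $\Phi$ on $V\setminus D$ from the pairs of $P$ and,
for each element of $M_1\cup M_2$, the edge of $E^n$ between the
vertices of its two ports. The vertices of $X\setminus D$ have degree
$2$ in $\Phi$, and those of $Y$ have degree $1$.

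Suppose that $\Phi$ has a cycle, possibly of length $2$. The cycle
avoids $Y$, so it passes through a sequence of nodes and uses both
ports of each. It contains no edge from $M_1$, for it would then follow
the corresponding walk to an outer port. Hence each of its edges
outside $P$ joins ports of opposite types, i.e., it joins the output of
a node of some level $\ell$ to the input of a node of level $\ell+1$.
This is impossible for the output of a node of the highest level on the
cycle.

Thus $\Phi$ consists of disjoint paths whose set of ends is $Y$. The
pairs of ends form a pairing that covers exactly $Y$. By
Lemma~\ref{outer}, this pairing extends to a Hamiltonian cycle of
$E^n-X$. Replacing each of its pairs by the corresponding path of
$\Phi$, we obtain an extension of $P$ to a Hamiltonian cycle of
$E^n-D$. Theorem~\ref{ext} is proved.
\end{proof}

Taking $D=\varnothing$ and $1.889<\mu<\lambda$, we obtain the following
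statement.

\begin{corollary}
For all sufficiently large $n$, every matching in $E^n$ with at most
$1.889^n$ edges extends to a Hamiltonian cycle.
\end{corollary}

\section{The Smallest Pairing That Does Not Extend}

The upper bound below comes from a counting obstruction, in the spirit
of the example in \cite{DF}. Every pair in our example consists of two
vertices of opposite parity, so the theorem remains true if only such
pairs are allowed.

\begin{theorem}\label{sharp}
As $n\to\infty$,
\[
s_n=(\lambda+o(1))^n.
\]
\end{theorem}

\begin{proof}
\textit{Lower bound.}
Theorem~\ref{ext} with $D=\varnothing$ gives $s_n>\mu^n/2$ for every
$\mu\in(1,\lambda)$ and all large $n$.

\medskip
\noindent
\textit{Upper bound.}
Fix $\alpha$ with $1/3<\alpha<1/2$, and put $r=\lfloor\alpha n\rfloor$.
Let $A$ be the set of vertices whose weight is at most $r$ and has the
parity of $r$, and let $B=N(A)$. By Pascal's identity,
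\[
|A|=\sum_{j=0}^{r}\binom{n-1}{j},
\qquad
|B|=|A|+\binom{n-1}{r+1}.
\]
For each fixed $i\geq1$, the ratio
$\binom{n-1}{r+1-i}/\binom{n-1}{r+1}$ tends to $(\alpha/(1-\alpha))^i$.
The sum of these limits is $\alpha/(1-2\alpha)>1$. Hence $|B|<2|A|$ for
large $n$.

Since $|A|+|B|=2^{(h(\alpha)+o(1))n}$, we can pair the vertices of $B$
with distinct vertices of the opposite parity that lie outside $A$. The
resulting pairing is balanced. In an extension to a Hamiltonian cycle,
each vertex of $A$ would be joined to two vertices of $B$, while each
vertex of $B$ would be joined to at most one vertex of $A$. This
contradicts $|B|<2|A|$. Therefore
\[
s_n\leq|B|=2^{(h(\alpha)+o(1))n},
\]
and it remains to let $\alpha$ tend to $1/3$.
\end{proof}

\section{Hamiltonian Cycles in $E^n$ with Deleted Vertices}

\begin{theorem}\label{locke}
There is $n_1$ such that, for all $n\geq n_1$ and $k\leq n-2$, the
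graph $E^n-F$ is Hamiltonian whenever $F$ consists of $k$ even and $k$
odd vertices.
\end{theorem}

\begin{proof}
Take $\delta$ from Theorem~\ref{ext} for $\mu=3/2$, put
$s=\lceil5/\delta\rceil$, and let $n$ be large. Call a vertex outside
$F$ \emph{heavy} if it has more than $\delta n/2$ neighbors in $F$, and
\emph{critical} if it has more than $2n/3$ neighbors in $F$.

Two vertices of $E^n$ have at most two common neighbors. So there are
fewer than $s$ heavy vertices, since otherwise
$|F|\geq5n/2-s^2>2n$. There is at most one critical vertex of each
parity, since otherwise $k>4n/3-2$. Every vertex has at least two
neighbors outside $F$, since $k\leq n-2$.

We construct disjoint paths in $E^n-F$ whose inner vertices are exactly
the heavy vertices. If there are two critical vertices and they are
adjacent, take the edge between them and one more edge at each. This
gives a path of length $3$. Otherwise take two edges at each critical
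vertex. This gives at most two paths, and they are disjoint by parity.

As long as some heavy vertex has degree less than $2$ in the graph
constructed so far, join it to a neighbor that is outside $F$, is not
heavy, and has not yet been used. Such a neighbor exists, because the
vertex is not critical and so has at least $n/3$ neighbors outside $F$,
while at most $2s$ edges are chosen in all. Let $\Phi$ be the resulting
union of paths.

Let $D$ consist of $F$ and the heavy vertices. Let $P$ consist of the
pairs of ends of the paths of $\Phi$, and let $T$ be the set of these
ends. Then $|D|+|T|\leq\mu^n$, and every vertex outside $D$ has at most
$\delta n/2+s\leq\delta n$ neighbors in $D$. Both sides of
\eqref{balance} are equal to $2k+|E(\Phi)|$. By Theorem~\ref{ext}, the
pairing $P$ extends to a Hamiltonian cycle of $E^n-D$. Replacing its
pairs by the paths of $\Phi$, we obtain a Hamiltonian cycle of $E^n-F$.
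\end{proof}

Thus Locke's conjecture holds in all sufficiently large dimensions, and
in these dimensions a counterexample to the Ruskey--Savage conjecture
would need more than $1.889^n$ edges.

\end{document}
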